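\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}

\title[Sharper asymptotics for eta-quotients]{Sharper asymptotics for the Fourier coefficients of eta-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the error term in the asymptotic formula for the Fourier coefficients of an arbitrary eta-quotient of weight $\kappa\ge0$. We remove Chern's restriction on the poles and, keeping his truncation point, reduce the error to $O(n^{\kappa/2-11/32+\eps})$ in integral weight and to $O(n^{\kappa/2-1/4+\eps})$ in half-integral weight. In mean square we reach the exponent $(\kappa-1)/2$, which is best possible in every positive weight. After averaging over truncation points of polynomial size, we also reach it for each individual $n$ in every positive integral weight, including weight one.
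\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Hardy and Ramanujan \cite{HR} expressed the partition function $p(n)$, up to an error tending to zero, as a sum of about $\sqrt n$ explicit terms, and Rademacher \cite{Rad} turned their sum into a convergent series. Write $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$. The generating function $1/(q;q)_\infty$ of $p(n)$ belongs to the family of eta-quotients
\begin{equation}\label{eq:G}
G(q)=\prod_{r=1}^R(q^{m_r};q^{m_r})_\infty^{\delta_r}=\sum_{n\ge0}g(n)q^n,
\end{equation}
where the $m_r$ are distinct positive integers and the $\delta_r$ are non-zero integers. The weight of $G$ is $\kappa=\frac12\sum_r\delta_r$.

In negative weight there are exact formulas for $g(n)$, due to Zuckerman \cite{Zuc} and, in explicit form, to Sussman \cite{Sus}. For $\kappa\ge0$, Chern \cite[Theorem 1.1]{Che} gave a finite sum with error
$$O(1),\qquad O(n^{1/4}),\qquad O(n^{1/2}\log n),\qquad O(n^{\kappa-1/2})$$
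for $\kappa=0$, $\kappa=\frac12$, $\kappa=1$ and $\kappa\ge\frac32$ respectively. He assumed a condition that allows at most one polar term at each cusp. Gun and Oesterl\'e \cite{GO} treated arbitrary poles, with error $O(n^{\kappa-1})$ for $\kappa>2$.

For holomorphic forms, Kloosterman's refinement \cite{Klo} of the circle method and the bounds of Weil and Sali\'e lead to the exponent $\frac\kappa2-\frac14$. To do better one needs cancellation between Kloosterman sums of different moduli. This was obtained by Kuznetsov \cite{Kuz} and, uniformly in the parameters, by Sarnak and Tsimerman \cite{ST}. It has been applied to $p(n)$ in \cite{AA,AW}, and to a class of half-integral weight multipliers in \cite{Sun}.

Our aim is to lower Chern's error term in every weight, with no condition on the eta-quotient.

\subsection{The main results and some remarks}

Let $L=\operatorname{lcm}(m_1,\dots,m_R)$. For $k\ge1$ and $\gcd(h,k)=1$, put $d_r=\gcd(m_r,k)$ and, as in \cite{Che},
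\begin{gather*}
\Delta_2=\sum_r m_r\delta_r,\qquad \Delta_3(k)=-\sum_r\frac{\delta_rd_r^2}{m_r},\qquad \Delta_4(k)=\prod_r\Big(\frac{m_r}{d_r}\Big)^{-\delta_r/2},\\
\omega_{h,k}=\exp\Big(-\pi i\sum_r\delta_r\,s\Big(\frac{m_rh}{d_r},\frac k{d_r}\Big)\Big),
\end{gather*}
where $s(\cdot,\cdot)$ is the Dedekind sum. Choose $h_r$ with $h_rhm_r/d_r\equiv-1\pmod{k/d_r}$, and set $u_r=e^{2\pi ih_rd_r/k}u^{d_r^2/m_r}$. We define $a_{h,k}(\mu)$ and $A_k(\mu,n)$ by
\begin{gather*}
\sum_\mu a_{h,k}(\mu)u^{-\mu}=\omega_{h,k}\,\Delta_4(k)\,u^{-\Delta_3(k)/24}\prod_r(u_r;u_r)_\infty^{\delta_r},\\
A_k(\mu,n)=\sum_{\substack{0\le h<k\\(h,k)=1}}a_{h,k}(\mu)\,e^{-2\pi inh/k}.
\end{gather*}
Here $\mu\in\frac1{24L}\Z$ is bounded above independently of $h$ and $k$. With $I_s$ the modified Bessel function, let
$$\cI_\mu(t)=2\pi\mu^{\frac{1-\kappa}2}I_{\kappa-1}\Big(\frac{4\pi\sqrt\mu}t\Big)\quad(\mu>0),\qquad \cI_0(t)=\frac{(2\pi)^\kappa t^{1-\kappa}}{\Gamma(\kappa)}.$$
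Throughout, $\nu=n+\Delta_2/24$. The main term truncated at $x$ is
\begin{equation}\label{eq:M}
M(n,x)=\nu^{\frac{\kappa-1}2}\sum_{k\le x}\sum_{\mu\ge0}\frac{A_k(\mu,n)}k\,\cI_\mu\Big(\frac k{\sqrt\nu}\Big).
\end{equation}

\begin{theorem}\label{th:main}
Let $G$ be any eta-quotient of weight $\kappa\ge0$. For $\nu\ge4$ write
$$g(n)=M(n,N)+E(n),\qquad N=\big\lfloor\sqrt{2\pi\nu}\big\rfloor .$$
\begin{enumerate}[\upshape(i)]
\item In every weight, $E(n)\ll\nu^{\frac\kappa2-\frac14+\eps}$.
\item If $\kappa$ is an integer, then $E(n)\ll\nu^{\frac\kappa2-\frac{11}{32}+\eps}$.
\item In every weight, $\sum_{X\le\nu\le2X}|E(n)|^2\ll X^\kappa$ for $X\ge4$.
\end{enumerate}
\end{theorem}

Part (iii) says that $E(n)\ll\nu^{(\kappa-1)/2}$ on average. A longer sum achieves this exponent for every $n$.

\begin{theorem}\label{th:opt}
Let $G$ be any eta-quotient of positive integral weight $\kappa$. There is $B_0=B_0(L)>0$ such that, for each fixed $B\ge B_0$ and $J=\lceil B\log\nu\rceil$, we have as $n\to\infty$
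$$g(n)=\int_{[0,1]^J}M\big(n,\nu^2e^{s_1+\dots+s_J}\big)\,ds_1\cdots ds_J+O\big(\nu^{\frac{\kappa-1}2+\eps}\big).$$
\end{theorem}

The integral is just the sum \eqref{eq:M}, of length $O(\nu^{B+2})$, with weights decreasing from $1$ to $0$. Some comments are in order.

\begin{enumerate}[1.]
\item Chern's condition is $\min_r d_r^2/m_r\ge\Delta_3(k)/24$ for all $k$. Under it, the part of $M(n,N)$ with $\mu>0$ is exactly his main term, with the same $N$. The exponents of $n$ in the error compare as follows, up to $\eps$.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\kappa&0&\frac12&1&\frac32&2,3,\dots&\frac52,\frac72,\dots\\\hline
\text{Chern}&0&\frac14&\frac12&1&\kappa-\frac12&\kappa-\frac12\\
\text{Theorem \ref{th:main}}&-\frac{11}{32}&0&\frac5{32}&\frac12&\frac\kappa2-\frac{11}{32}&\frac\kappa2-\frac14
\end{array}$$
The terms with $\mu=0$ form a singular series. By Lemma \ref{le:weil} they may be dropped from (i) and (ii) when $\kappa\le\frac32$. For $\kappa\ge2$ they are needed, as sums of $2\kappa$ squares show.

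\item For $G=(q;q)_\infty^{2\kappa}$ with $\kappa>0$ the main term is empty, and $\sum_{\nu\le X}g(n)^2\asymp X^\kappa$ by the Rankin--Selberg method. So the exponents in Theorem \ref{th:main}(iii) and Theorem \ref{th:opt} are best possible in each positive weight that they cover. The series of Euler and Jacobi for $(q;q)_\infty$ and $(q;q)_\infty^3$ show that the exponent in (i) is best possible for $\kappa=\frac12$ and $\kappa=\frac32$.

\item Part (i) is Kloosterman's method adapted to forms with poles. For $\kappa\ge2$, Theorem \ref{th:opt} follows quickly from the classical theory of Poincar\'e series and Deligne's theorem. Its new case is $\kappa=1$, where the Poincar\'e series are available only through analytic continuation (cf.~\cite{DL}).

\item The exponent in (ii) is $\frac{\kappa-1}2+\frac1{12}+\frac{2\theta}3$, where $\theta=\frac7{64}$ is the Kim--Sarnak exponent \cite{KS} towards the Ramanujan conjecture. With a smooth cutoff at $k\asymp\sqrt\nu$ the proof gives $\frac{\kappa-1}2+\theta$. We do not prove the expected exponent $\frac{\kappa-1}2$ in (ii), nor do we claim that (i) is optimal for $\kappa\ge\frac52$. An analogue of Theorem \ref{th:opt} for $\kappa=\frac52,\frac72,\dots$ would contain the Ramanujan--Petersson conjecture for $\eta^{2\kappa}$.
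\end{enumerate}

\subsection{Notation}

We write $e(z)=e^{2\pi iz}$, $q=e(\tau)$ and $\eta(\tau)=q^{1/24}(q;q)_\infty$, and we put
$$f(\tau)=\prod_r\eta(m_r\tau)^{\delta_r}=\sum_{n\ge0}g(n)e(\nu\tau),\qquad Q=24L.$$
The letter $\eps$ denotes an arbitrarily small positive number. Implied constants may depend on $G$, $\eps$, $B$ and fixed test functions. A function of $t>0$ is \emph{flat} if it and its derivatives are $O(t^j)$ as $t\to0$, for every $j$. The stabilizer of $\infty$ in $SL_2(\Z)$ is $\Gamma_\infty$.

\section{The circle method}

We replace the Farey arcs by a smooth partition of unity. The resulting remainder is then a Fourier coefficient of an automorphic function.

\subsection{Transformation formulas}

Let $\gamma=\left(\begin{smallmatrix}a&b\\k&d\end{smallmatrix}\right)\in SL_2(\Z)$ with $k>0$. Then $\eta(\gamma\tau)=v(\gamma)\sqrt{-i(k\tau+d)}\,\eta(\tau)$, where by \cite[Ch.~4]{Kno}
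$$v(\gamma)=e\Big(\frac{(a+d)k-bd(k^2-1)}{24}\Big)\times\begin{cases}\big(\frac dk\big)\,e\big(\frac{1-k}8\big)&\text{if $k$ is odd},\\[2pt] \big(\frac k{|d|}\big)\,e\big(\frac{d-kd}8\big)&\text{if $k$ is even}.\end{cases}$$
By quadratic reciprocity, for fixed $k$ with odd part $k'$, the number $v(\gamma)\big(\frac d{k'}\big)$ depends only on $\gamma$ modulo $24$. The square $v(\gamma)^2$ is an odd function of $\gamma$ modulo $24$ alone, and $\eta^2$ has weight one on $\Gamma(24)$. On $\Gamma(24m)$ the multipliers of $\eta(m\tau)$ and $\eta(\tau)$ differ by $\big(\frac m{|d|}\big)=1$. Hence $f_0=f/\eta^{2\kappa}$ is invariant under $\Gamma(Q)$.

For any $\gamma\in SL_2(\Z)$ put
$$F_\gamma(\tau)=\eta(\tau)^{2\kappa}f_0(\gamma^{-1}\tau)=\sum_{\mu\in Q^{-1}\Z}b_\mu(\gamma)\,e(-\mu\tau),$$
and let $F_\gamma^+$ be the finite subsum with $\mu\ge0$. Both depend only on $\pm\gamma$ modulo $Q$. If $d=-h$ and $\tau=h/k+iz$ with $\Re z>0$, then
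\begin{equation}\label{eq:trans}
f(\tau)=v(\gamma)^{-2\kappa}(kz)^{-\kappa}F_\gamma\Big(\frac ak+\frac i{k^2z}\Big).
\end{equation}
Transforming each factor of $f$ separately \cite[Lemma 2.1]{Che} gives instead
$$f(\tau)=e\Big(\frac{\Delta_2h}{24k}\Big)(kz)^{-\kappa}\sum_\mu a_{h,k}(\mu)\,e^{2\pi\mu/(k^2z)}.$$
For a function $\Phi$ on $SL_2(\Z/Q\Z)$ and $\mu\in Q^{-1}\Z$, define
$$S_\Phi(\mu,\nu;k)=\frac1{Q^2}\sum_{\substack{a,d\bmod Qk\\ad\equiv1\ (k)}}v(\gamma)^{-2\kappa}\,\Phi(\gamma)\,e\Big(\frac{\nu d-\mu a}k\Big).$$
Each reduced class $d$ modulo $k$ occurs $Q^2$ times here. Comparing the two expansions of $f$, we get
\begin{equation}\label{eq:AS}
A_k(\mu,n)=S_{b_\mu}(\mu,\nu;k).
\end{equation}

\subsection{Cauchy's integral formula}

Fix a smooth $\chi:\R\to[0,1]$ that vanishes exactly on $(-\infty,\frac12]$ and equals $1$ on $[2,\infty)$. Put
$$\psi(\tau)=\chi(\Im\tau)\Big/\sum_{\gamma\in\Gamma_\infty\backslash SL_2(\Z)}\chi(\Im\gamma\tau).$$
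The denominator is locally finite and positive. Thus $\psi$ is smooth of period $1$, it equals $1$ for $\Im\tau\ge2$, and $\sum_\gamma\psi(\gamma\tau)=1$. Define
$$F_\gamma^\flat(\tau)=\psi(\tau)F_\gamma(\tau)-\chi(\Im\tau)F_\gamma^+(\tau),\qquad H=\eta^{2\kappa}\sum_{\gamma\in\Gamma_\infty\backslash SL_2(\Z)}(\eta^{-2\kappa}F^\flat_\gamma)\circ\gamma .$$
The function $F^\flat_\gamma$ vanishes for $\Im\tau\le\frac12$. For $\Im\tau\ge2$ it equals $F_\gamma-F_\gamma^+$, which is holomorphic and decays exponentially. Hence $H/\eta^{2\kappa}$ is smooth and $\Gamma(Q)$-invariant, and $(\Im\tau)^{\kappa/2}H(\tau)$ is bounded. Like $f$, the function $H$ is multiplied by $e(\Delta_2/24)$ under $\tau\mapsto\tau+1$. Set
$$\widehat H(\nu,y)=\int_0^1H(x+iy)\,e(-\nu(x+iy))\,dx .$$

If $F^\flat_\gamma$ is replaced by $\psi F_\gamma$, the sum defining $H$ gives $f$. We insert this into Cauchy's formula for $g(n)$ on the line $\Im\tau=y\le\frac12$, where the identity coset contributes nothing. The other cosets correspond to the fractions $h/k$. Unfolding their translates by integers and using \eqref{eq:trans}, we obtain
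\begin{equation}\label{eq:basic}
g(n)=\widehat H(\nu,y)+\sum_{k\ge1}\sum_{\mu\ge0}A_k(\mu,n)\,K_\mu(k,\nu,y),
\end{equation}
where
$$K_\mu(k,\nu,y)=\frac1i\int_{\Re z=y}\chi\Big(\frac y{k^2|z|^2}\Big)(kz)^{-\kappa}\,e^{2\pi\mu/(k^2z)+2\pi\nu z}\,dz.$$
The integrand vanishes unless $|z|\le\sqrt{2y}/k$, so only $k\le\sqrt{2/y}$ occur.

\subsection{Some bounds}

Let $S(k)$ be the supremum of $|S_\Phi(\mu,\nu;k)|$ over all $\mu$ and all $\Phi$ with $|\Phi|\le1$. By \eqref{eq:AS}, $A_k(\mu,n)\ll S(k)$ for $\mu\ge0$.

\begin{lemma}\label{le:weil}
For $\nu\ge1$ and $1\le x_1\le x$ we have
$$\sum_{x-x_1<k\le x}S(k)\ll(x\nu)^\eps\big(x_1x^{1/2}+x\big),\qquad \sum_{k\le x}\frac{S(k)}k\ll(x\nu)^\eps x^{1/2}.$$
If $\kappa$ is an integer, then also $\sum_{k\le x}|A_k(0,n)|/k\ll(x\nu)^\eps$.
\end{lemma}

\begin{proof}
Write $k=k_0k_1$ with $k_0\mid Q^\infty$ and $\gcd(k_1,Q)=1$. For fixed $k$, the class of $\gamma$ modulo $Q$ is determined by $a$ and $d$ modulo $Qk_0$. By the Chinese remainder theorem, $S_\Phi$ is therefore a product of two factors. The first is trivially at most $k_0$. The second is a Kloosterman or Sali\'e sum modulo $k_1$, and so is $\ll k_1^{1/2+\eps}\gcd(Q\nu,k_1)^{1/2}$ (see \cite[Ch.~4]{Iwa}).

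Thus $S(k)\ll k^{1/2+\eps}j^{1/2}$, where $j=k_0\gcd(Q\nu,k_1)$ divides $k$. There are $O((x\nu)^\eps)$ possible values $j\le x$, and each has at most $x_1/j+1$ multiples in the interval. This gives the first bound, and the second follows by dyadic summation. If $\kappa\in\Z$ and $\mu=0$, the second factor is a Ramanujan sum. Then $A_k(0,n)\ll j$, which gives the last bound.
\end{proof}

\begin{lemma}\label{le:Hweil}
For $\nu\ge4$ we have $\widehat H(\nu,1/\nu)\ll\nu^{\frac\kappa2-\frac14+\eps}$.
\end{lemma}

\begin{proof}
Let $y=1/\nu$. Unfolding gives
$$\widehat H(\nu,y)=\sum_k\frac1{iQ^2}\sum_{\substack{a,d\bmod Qk\\ad\equiv1\ (k)}}v(\gamma)^{-2\kappa}e\Big(\frac{\nu d}k\Big)\int_{\Re z=y}F^\flat_\gamma\Big(\frac ak+\frac i{k^2z}\Big)\frac{e^{2\pi\nu z}}{(kz)^{\kappa}}\,dz .$$
Expand $F_\gamma^\flat(x+iY)=\sum_{\mu\in Q^{-1}\Z}c_{\mu,Y}(\gamma)e(-\mu x)$. The coefficients vanish for $Y\le\frac12$. By smoothness and exponential decay they are $\ll(1+|\mu|)^{-2}Y^{-\kappa/2}$.

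In the integral we have $Y=y/(k^2|z|^2)$, so $|kz|^{-\kappa}=(Y\nu)^{\kappa/2}$. For each $\mu$ and $z$, the sum over $a,d$ is a sum $S_\Phi$ with $\Phi=c_{\mu,Y}$. The range of $z$ has length $\ll1/(k\sqrt\nu)$. Hence $\widehat H(\nu,y)\ll\nu^{(\kappa-1)/2}\sum_{k\le\sqrt{2\nu}}S(k)/k$, and Lemma \ref{le:weil} applies.
\end{proof}

\subsection{An integral}

Take $y=\lambda/\nu$ with $1\le\lambda\le2$, and put $t=k/\sqrt\nu$. The substitution $z=\zeta/(k\sqrt\nu)$ gives $K_\mu=\nu^{(\kappa-1)/2}k^{-1}\widetilde{\cI}_\mu(t,\lambda)$, where
$$\widetilde{\cI}_\mu(t,\lambda)=\frac1i\int_{\Re\zeta=\lambda t}\chi\big(\lambda|\zeta|^{-2}\big)\,\zeta^{-\kappa}e^{2\pi(\zeta+\mu/\zeta)/t}\,d\zeta .$$
This vanishes for $t\ge\sqrt2$, and in particular for $k>N$. Put $\Omega_\mu(t,\lambda)=\cI_\mu(t)-\widetilde{\cI}_\mu(t,\lambda)$. Then \eqref{eq:basic} becomes
\begin{equation}\label{eq:E}
E(n)=\widehat H\Big(\nu,\frac\lambda\nu\Big)-\nu^{\frac{\kappa-1}2}\sum_{\mu\ge0}\sum_{k\le N}\frac{A_k(\mu,n)}k\,\Omega_\mu\Big(\frac k{\sqrt\nu},\lambda\Big).
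\end{equation}

\begin{lemma}\label{le:flat}
For $\mu\ge0$ the function $\Omega_\mu$ is smooth on $(0,\infty)\times[1,2]$. It and its $\lambda$-derivatives are flat in $t$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Smoothness is clear. Let $t\le\frac14$, and let $\mathcal H$ be the contour
$$(-\infty-3i)\to-3i\to3i\to(-\infty+3i).$$
By Hankel's formula, $\cI_\mu(t)=\frac1i\int_{\lambda t+\mathcal H}\zeta^{-\kappa}e^{2\pi(\zeta+\mu/\zeta)/t}d\zeta$. Writing $\zeta=\zeta_0+\lambda t$, we find
$$\Omega_\mu(t,\lambda)=\frac1i\int_{\mathcal H}\Big[\big(1-\chi(\lambda|\zeta|^{-2})\big)\zeta^{-\kappa}e^{2\pi\lambda(1-\mu/(\zeta_0\zeta))}\Big]e^{2\pi(\zeta_0+\mu/\zeta_0)/t}\,d\zeta_0 .$$
The bracket vanishes for $|\Im\zeta_0|<\frac12$ and is holomorphic in $\zeta_0$ for $|\Im\zeta_0|>2$. It is smooth up to $t=0$, with bounded derivatives. On its support we have $\Re(\zeta_0+\mu/\zeta_0)\le\Re\zeta_0\le0$ and $|1-\mu/\zeta_0^2|\gg1$.

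We may therefore integrate by parts along $\mathcal H$ any number of times, gaining a factor $t$ each time. The boundary terms at the corners cancel, because the bracket is holomorphic there. A derivative in $t$ or $\lambda$ costs at most $t^{-2}$ and a factor of polynomial growth in $\zeta_0$, so the same argument applies to all derivatives.
\end{proof}

\section{Sums of Kloosterman sums}

In this section $\kappa$ is an integer. In place of Kuznetsov's formula we use Poincar\'e series on $\cG=SL_2(\R)$, as in \cite{CPS}, and Sobolev inequalities in the spirit of \cite{Ven}. This treats all cusps and both parities of $\kappa$ together.

\subsection{Hecke operators}

Put $\sn(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\sa(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$. The matrices
$$X_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad X_0=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\qquad X_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
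act on functions on $\cG$ by differentiation on the right. Let
$$\Gamma=\sa(Q)\,\Gamma_1(Q^2)\,\sa(Q)^{-1}\subset\Gamma(Q),$$
and let $\|\cdot\|$ be the norm of $L^2(\Gamma\backslash\cG)$. For a function $P$ on $\Gamma\backslash\cG$ put
$$W_\nu(P;\sg)=\frac1Q\int_0^QP(\sn(x)\sg)\,e(-\nu x)\,dx,\qquad U_\nu(P;y)=y^{-1/2}W_\nu(P;\sa(y)).$$

The normalized Hecke operators of $\Gamma_1(Q^2)$ are
$$T_lP(\sg)=l^{-1/2}\sum_{\substack{ad=l\\(a,Q)=1}}\ \sum_{b\bmod d}P\Big(\sigma_a\,l^{-1/2}\begin{pmatrix}a&b\\0&d\end{pmatrix}\sg\Big),$$
where $\sigma_a\in SL_2(\Z)$ is congruent to $\operatorname{diag}(a^{-1},a)$ modulo $Q^2$. They commute with right translations. Only $a=1$ contributes to the first Fourier coefficient. Hence, after transporting $T_l$ to $\Gamma\backslash\cG$, we have
\begin{equation}\label{eq:hecke}
U_\nu(P;y)=U_{1/Q}(T_lP;ly),\qquad l=Q\nu .
\end{equation}

\begin{lemma}\label{le:hecke}
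On the orthogonal complement of the constants, $T_l$ has norm $\ll l^{\theta+\eps}$, where $\theta=\frac7{64}$. Its norm is $\ll l^\eps$ on the Eisenstein spectrum and on the representations generated by holomorphic or antiholomorphic cusp forms.
\end{lemma}

\begin{proof}
This complement is a direct sum and integral of cuspidal and unitary Eisenstein representations $\pi$ of $GL_2$ \cite{Gel}. The inverse roots of the local $L$-factor of $\pi$ at $p$ are at most $p^\theta$ in modulus \cite{KS}. They are at most $1$ for Eisenstein series and for holomorphic forms, including those of weight one \cite{Del,DS}.

The operators $T_l$ are multiplicative in $l$. For $p\nmid Q$, the operator $T_{p^j}$ acts on $\pi$ by a scalar of modulus at most $(j+1)p^{j\theta}$. For $p\mid Q$ we have $T_{p^j}=T_p^j$, and $T_p$ has norm at most $p^{1/2}$. By the theory of newforms \cite{Cas}, it acts through a local space of dimension at most $1+\operatorname{ord}_pQ^2$, and its non-zero eigenvalues are among the inverse roots above. Putting $T_p$ in triangular form in an orthonormal basis shows that $T_p^j$ has norm $\ll(j+1)^{\operatorname{ord}_pQ^2}p^{j\theta}$. The second assertion follows in the same way with $0$ in place of $\theta$.
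\end{proof}

\begin{lemma}\label{le:sob}
Let $\xi\in\R$ and $0<\beta\le1$, and put $D_1=\beta X_-$ and $D_2=X_0-i\xi/2$. For smooth $P$ on $\Gamma\backslash\cG$,
$$U_\nu(P;1/\nu)\ll\nu^{\theta+\eps}\beta^{-1/2}\max_D\|DP\|,$$
where $D$ runs over the monomials of degree at most $2$ in $D_1,D_2$. The implied constant is independent of $P$, $\xi$ and $\beta$.
\end{lemma}

\begin{proof}
Projecting $P$ away from the constants does not change the left side and does not increase the right side, so we may assume $P\perp1$. For $0\le s,u\le1$ let
$$\Psi(s,u)=e^{-i\xi s/2}\,W_{1/Q}\big(T_lP;\sa(Qe^s)\exp(\beta uX_-)\big).$$
By \eqref{eq:hecke}, $U_\nu(P;1/\nu)=Q^{-1/2}\Psi(0,0)$. Moreover
$$|\Psi(0,0)|\le\iint\big(|\Psi|+|\partial_s\Psi|+|\partial_u\Psi|+|\partial_s\partial_u\Psi|\big)\,ds\,du .$$
Differentiation in $u$ replaces $P$ by $D_1P$, and differentiation in $s$ replaces it by $(D_2-uD_1)P$. By the Cauchy--Schwarz inequality,
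$$|\Psi(0,0)|^2\ll\max_D\frac1\beta\int_0^Q\!\!\int_0^1\!\!\int_0^\beta\big|T_lDP\big(\sn(x)\sa(Qe^s)\exp(uX_-)\big)\big|^2du\,ds\,dx .$$
Here $(x,s,u)$ are coordinates on part of a fixed compact subset of $\cG$. So the triple integral is $\ll\|T_lDP\|^2$, and Lemma \ref{le:hecke} finishes the proof.
\end{proof}

\subsection{Poincar\'e series}

Fix $\mu\ge0$. Let $\phi$ be a function on $\R^2$, supported in a fixed bounded part of the half plane $c\ge0$. For $\sg=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $\varphi(\sg)=\phi(c,d)e(-\mu a/c)$ if $c>0$, and $\varphi(\sg)=0$ otherwise. Since $v^{-2\kappa}b_\mu$ is a function on $SL_2(\Z/Q\Z)$, the series
$$P_{\mu,\phi}(\sg)=\frac1Q\sum_{\gamma\in\langle\sn(Q)\rangle\backslash SL_2(\Z)}(v^{-2\kappa}b_\mu)(\gamma)\,\varphi(\gamma\sg)$$
is $\Gamma(Q)$-invariant. It satisfies $P_{\mu,\phi}(-\sg)=(-1)^\kappa P_{\mu,\phi}(\sg)$.

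A unimodular lattice has $O(1)$ primitive vectors in a fixed bounded set, so only $O(1)$ terms are non-zero at each $\sg$. The Cauchy--Schwarz inequality and unfolding then give
\begin{equation}\label{eq:Pnorm}
\|P_{\mu,\phi}\|\ll\|\phi\|_{L^2(\R^2)}.
\end{equation}
Applying $X_+$, $X_0$, $X_-$ to $P_{\mu,\phi}$ amounts to applying to $\phi$ the operators
\begin{equation}\label{eq:ops}
c\,\partial_d,\qquad\tfrac12(c\,\partial_c-d\,\partial_d),\qquad d\,\partial_c+2\pi i\mu c^{-2}.
\end{equation}
Finally, the bottom row of $\gamma\sn(x)\sa(y)$ is $(k\sqrt y,(kx+d)/\sqrt y)$. Unfolding the integral over $x$ and using \eqref{eq:AS}, we get
\begin{equation}\label{eq:PU}
U_\nu(P_{\mu,\phi};y)=\sum_{k\ge1}\frac{A_k(\mu,n)}k\int_\R\phi(k\sqrt y,u)\,e\Big(-\frac{\nu\sqrt y\,u}k\Big)du .
\end{equation}
We fix $\varpi\in C_c^\infty(\R)$ with integral $1$.

\begin{lemma}\label{le:twist}
Let $F$ be a smooth flat function on $(0,\infty)$ that vanishes for large arguments. Then, uniformly in $\xi\in\R$,
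$$\sum_{k\ge1}\frac{A_k(\mu,n)}k\Big(\frac k{\sqrt\nu}\Big)^{i\xi}F\Big(\frac k{\sqrt\nu}\Big)\ll(1+|\xi|)^{1/2}\nu^{\theta+\eps}.$$
\end{lemma}

\begin{proof}
Take $\beta=(1+|\xi|)^{-1/2}$ and
$$\phi(c,d)=F(c)\,c^{i\xi}\,\beta^{-1}\varpi(d/\beta)\,e(d/c).$$
By \eqref{eq:PU} the sum equals $U_\nu(P_{\mu,\phi};1/\nu)$.

Now apply $D_1$ or $D_2$ by means of \eqref{eq:ops}. In $D_2$ the factor $\xi$ cancels, and in $D_1$ it appears only through $\beta\xi d\ll\beta^2|\xi|\le1$. Negative powers of $c$ are harmless because $F$ is flat. So the result is a finite combination, with bounded coefficients, of functions of the same shape as $\phi$.

Hence each $D\phi$ in Lemma \ref{le:sob} is $O(\beta^{-1})$ and is supported on a set of area $O(\beta)$. By \eqref{eq:Pnorm}, $\|DP_{\mu,\phi}\|\ll\beta^{-1/2}$. Lemma \ref{le:sob} now gives the bound $\nu^{\theta+\eps}\beta^{-1}$.
\end{proof}

We also lift $H$ to $\Gamma\backslash\cG$ by $P_H(\sg)=(ci+d)^{-\kappa}H(\sg i)$. This function and all its derivatives decay exponentially in the cusps, and
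\begin{equation}\label{eq:HU}
\widehat H(\nu,y)=y^{\frac{1-\kappa}2}e^{2\pi\nu y}\,U_\nu(P_H;y).
\end{equation}

\section{Asymptotics}

\subsection{Estimating $E(n)$ for individual $n$}

We use \eqref{eq:E} with $\lambda=1$, and put $t_0=\sqrt{2\pi}$. By Lemma \ref{le:flat}, $\Omega_\mu(t,1)$ is bounded for $t\le t_0$. Theorem \ref{th:main}(i) therefore follows from Lemmas \ref{le:weil} and \ref{le:Hweil}.

Now let $\kappa$ be an integer. By \eqref{eq:HU} and Lemma \ref{le:sob} with $\xi=0$ and $\beta=1$,
$$\widehat H(\nu,1/\nu)\ll\nu^{\frac{\kappa-1}2+\theta+\eps}.$$
For the sum over $k$, choose a smooth $F$ that agrees with $\Omega_\mu(t,1)$ for $t\le t_0$ and vanishes for $t\ge2t_0$. Let $1\le Z\le\nu^{1/4}$. Let $\Theta$ be the continuous function that vanishes outside $[0,2]$, equals $1$ on $[1/Z,1]$, and is linear on the two remaining intervals. Then
$$\Theta(u)=\int_\R\widehat\Theta(\xi)e^{i\xi u}\,d\xi,\qquad\widehat\Theta(\xi)\ll\min\big(1,|\xi|^{-1},Z\xi^{-2}\big).$$
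Writing $t=k/\sqrt\nu$, we deduce from Lemma \ref{le:twist} that
$$\sum_{k\ge1}\frac{A_k(\mu,n)}kF(t)\Big(1-\Theta\Big(\log\frac t{t_0}\Big)\Big)\ll Z^{1/2}\nu^{\theta+\eps}.$$
This differs from the sum in \eqref{eq:E} only by the terms with $t_0<t<t_0e^{1/Z}$. By Lemma \ref{le:weil} these contribute $O(\nu^{1/4+\eps}/Z)$. The choice $Z=\nu^{(1-4\theta)/6}$ gives
$$E(n)\ll\nu^{\frac{\kappa-1}2+\fr12+\frac{2\theta}3+\eps}\Big|_{\fr12=\frac1{12}}$$
that is,
$$E(n)\ll\nu^{\frac{\kappa-1}2+\frac1{12}+\frac{2\theta}3+\eps}=\nu^{\frac\kappa2-\frac{11}{32}+\eps}.$$
This is Theorem \ref{th:main}(ii).

\subsection{Estimating $E(n)$ in mean square}

For $X\le\nu\le2X$ we use \eqref{eq:E} with $\lambda=\nu/X$, so that $y=1/X$ does not depend on $n$. Since $H(x+i/X)\ll X^{\kappa/2}$, Bessel's inequality gives $\sum_n|\widehat H(\nu,1/X)|^2\ll X^\kappa$.

For each $\mu\ge0$, the remaining term of \eqref{eq:E} has the form
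$$E_\mu(n)=\sum_{h/k}a_{h,k}(\mu)\,e\Big(-\frac{nh}k\Big)V_k(n).$$
Here $h/k$ runs over the reduced fractions in $[0,1)$ with $k\le\sqrt{4\pi X}$, we have $a_{h,k}(\mu)\ll1$, and
$$V_k(n)=\nu^{\frac\kappa2-1}\,t^{-1}\Omega_\mu(t,\nu/X)\,\mathbf 1_{t\le t_0},\qquad t=k/\sqrt\nu .$$
By Lemma \ref{le:flat}, the maximum and the total variation of $V_k$ on our range are $O(X^{\kappa/2-1})$.

We use Montgomery's maximal large sieve \cite{Mon}. It states that if the points $\alpha$ are $\gg1/X$ apart modulo $1$ and $(c_n)$ is supported on an interval of length $O(X)$, then
$$\sum_\alpha\max_m\Big|\sum_{n\le m}c_ne(n\alpha)\Big|^2\ll X\sum_n|c_n|^2 .$$
Our $O(X)$ fractions are spaced in this way. For $\sum|c_n|^2=1$, partial summation and the Cauchy--Schwarz inequality give
$$\sum_{X\le\nu\le2X}c_nE_\mu(n)\ll X^{\frac\kappa2-1}\sum_{h/k}\max_m\Big|\sum_{n\le m}c_n\,e\Big(-\frac{nh}k\Big)\Big|\ll X^{\frac\kappa2}.$$
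Hence $\sum_n|E_\mu(n)|^2\ll X^\kappa$, and the proof of Theorem \ref{th:main} is complete.

\subsection{Longer truncations}

We turn to Theorem \ref{th:opt}. For $\kappa\ge2$ it is classical that $g(n)-M(n,\infty)$ is the coefficient of $e(\nu\tau)$ in a cusp form of weight $\kappa$ on $\Gamma(Q)$. One subtracts from $f$ the Poincar\'e and Eisenstein series attached to the terms of the $F_\gamma^+$; see \cite[Ch.~5]{Ran}. When $\kappa=2$ these are defined by Hecke summation, and their non-holomorphic terms cancel by the residue theorem.

By \cite{Del} this coefficient is $O(\nu^{(\kappa-1)/2+\eps})$. Since $\cI_\mu(t)\ll t^{1-\kappa}$ for $t\ge1$, Lemma \ref{le:weil} gives $M(n,\infty)-M(n,x)\ll\nu^\eps$ for $x\ge\nu^2$. This proves the theorem for $\kappa\ge2$.

From now on $\kappa=1$. Call $P$ \emph{admissible} if it is an odd function on $\Gamma\backslash\cG$ whose derivatives of order at most $6$ lie in $L^2$, and let $\|P\|_*$ be the sum of their norms.

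\begin{lemma}\label{le:one}
There is an admissible $P$, depending only on $G$, such that for $\nu\ge4$ and $x\ge\nu^2$,
$$g(n)=\int_{[0,1]^{10}}M\big(n,xe^{s_1+\dots+s_{10}}\big)\,ds+U_\nu(P;x^{-2})+O(x^\eps).$$
\end{lemma}

\begin{proof}
The integral is the sum \eqref{eq:M} with its $k$-th term weighted by $w(k/x)$. Here $w$ is a fixed function of class $C^9$, equal to $1$ on $(0,1]$ and to $0$ on $[e^{10},\infty)$. We compare it with \eqref{eq:basic} for $y=x^{-2}$.

Put $t=k/x$ and
$$w_\mu(t)=\frac1{2\pi i}\int_{\Re\zeta=t}\chi(|\zeta|^{-2})\,e^{2\pi\mu/(t\zeta)}\frac{d\zeta}\zeta .$$
Both $w_\mu(t)$ and $K_\mu$ vanish for $t\ge\sqrt2$. Suppose that $t\le\sqrt2$, and let $\mathcal C$ be the boundary of the half disc $|\zeta_0|\le3$, $\Re\zeta_0\le0$. Substituting $z=\zeta/(kx)$ and using the contour integral for $I_0$, we find
$$\cI_\mu\Big(\frac k{\sqrt\nu}\Big)-kK_\mu=\frac1i\oint_{t+\mathcal C}\big(1-\chi(|\zeta|^{-2})\big)\,e^{2\pi\mu/(t\zeta)}\,e^{2\pi\nu\zeta/(kx)}\,\frac{d\zeta}\zeta .$$
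On the support of the integrand, $\Re(1/(t\zeta))\le2$ and the last exponential is $1+O(\nu/(kx))$. Without that exponential, the right side equals $2\pi(1-w_\mu(t))$ by the residue theorem. Also $\cI_\mu(k/\sqrt\nu)=2\pi+O(\nu/(kx))$ for $t\ge1$. Hence, for all $k\le e^{10}x$,
\begin{equation}\label{eq:K1}
kK_\mu-w(t)\,\cI_\mu\Big(\frac k{\sqrt\nu}\Big)=2\pi\big(w_\mu(t)-w(t)\big)+O\Big(\frac\nu{kx}\Big).
\end{equation}
Since $A_k(\mu,n)\ll k$, the error terms contribute $O(\nu x^{-1}\log x)=O(1)$ in total. The right side of \eqref{eq:K1} is bounded, so by Lemma \ref{le:weil} the terms with $\mu=0$ contribute $O(x^\eps)$.

For $\mu>0$ the function $1-w_\mu$ is flat. Indeed, the proof of Lemma \ref{le:flat} applies on $\mathcal C$ with the phase $\mu/\zeta_0$, which has non-positive real part and no critical point there. Put $\phi_\mu(c,d)=2\pi(w_\mu(c)-w(c))\varpi(d)$. Then $P_{\mu,\phi_\mu}$ is admissible, by \eqref{eq:Pnorm} and \eqref{eq:ops}. The integral in \eqref{eq:PU} for $\phi_\mu$ is again $2\pi(w_\mu(t)-w(t))+O(\nu/(kx))$.

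Finally, $\widehat H(\nu,y)=U_\nu(P_H;y)+O(\nu/x)$ by \eqref{eq:HU}, because $P_H$ is bounded. The lemma follows with $P=P_H+\sum_{\mu>0}P_{\mu,\phi_\mu}$.
\end{proof}

The next lemma removes the loss $\nu^\theta$. The forms for which the Ramanujan conjecture is unknown oscillate in $\log x$, and averaging damps them. We use the differential equation of Ratner \cite{Rat} and Burger \cite{Bur}.

\begin{lemma}\label{le:damp}
There is $\rho=\rho(L)\in(0,1)$ such that, for admissible $P$, $J'\ge1$ and $\nu\ge Q$,
$$\int_{[0,1]^{J'}}U_\nu\big(P;\nu^{-4}e^{-2(s_1+\dots+s_{J'})}\big)\,ds\ll\nu^\eps\big(J'+\nu^\theta\rho^{J'}\big)\|P\|_* .$$
\end{lemma}

\begin{proof}
Let $\square=-(X_0-\frac12)^2-X_+X_-$ be the Casimir operator. It is self-adjoint, and bounded functions of it commute with $T_l$ and with right derivatives. By Bargmann's classification, an odd irreducible unitary representation of $\cG$ is of one of two kinds. It is either a principal series, with $\square=t^2>0$, or a (limit of) discrete series of odd weight $j\ge1$, with $\square=-(j-1)^2/4$.

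The cuspidal spectrum is discrete, so there is $t_1>0$ such that no cusp form has $0<\square<t_1^2$. Decompose $T_lP=P_1+P_2+P_3$ according to the spectral ranges
$$(-\infty,-1],\qquad[0,t_1^2),\qquad[t_1^2,\infty).$$
The middle range contains only Eisenstein series and holomorphic or antiholomorphic forms of weight one. By Lemma \ref{le:hecke},
\begin{equation}\label{eq:split}
\|P_2\|_*\ll\nu^\eps\|P\|_*,\qquad\|P_1\|_*+\|P_3\|_*\ll\nu^{\theta+\eps}\|P\|_* .
\end{equation}
For admissible $V$ write $u(V;\sigma)=U_{1/Q}(V;e^{-\sigma})$. By \eqref{eq:hecke} we must average $u(T_lP;\sigma)$ over
$$\sigma=\log(\nu^3/Q)+2(s_1+\dots+s_{J'}).$$

We first note a crude bound. Sobolev's inequality gives $V(\sg)\ll Y(\sg i)^{1/2}\|V\|_*$, where $Y(\tau)=\max_{\gamma\in SL_2(\Z)}\Im\gamma\tau$. The same holds for the derivatives of $V$ of order at most $4$. For $y\le1\le Y_0$, the set of $x\in[0,1]$ with $Y(x+iy)>Y_0$ has measure at most
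$$\sum_{k\le(Y_0y)^{-1/2}}2\sqrt{y/Y_0}\le2/Y_0 .$$
Hence $u(V;\sigma)\ll e^{\sigma/2}\|V\|_*$ for $\sigma\ge0$, and likewise with these derivatives in place of $V$.

On $W_{1/Q}(\,\cdot\,;\sa(y))$, the operator $X_0$ acts as $y\,\partial_y$ and $X_+$ acts as multiplication by $2\pi iy/Q$. With primes denoting derivatives in $\sigma$, it follows that
$$u''(V;\sigma)+u(\square V;\sigma)=r(V;\sigma),$$
where
$$r(V;\sigma)=-\frac{2\pi i}Qe^{-\sigma}u(X_-V;\sigma)\ll e^{-\sigma/2}\|V\|_* .$$

For $P_1$, let $\Lambda=\sqrt{-\square}\ge1$ and $V_s^\pm=e^{\pm(s-\sigma)\Lambda}\Lambda^{-1}P_1$. Then
$$\frac d{ds}\Big[u'(V_s^\pm;s)\mp u(\Lambda V_s^\pm;s)\Big]=r(V_s^\pm;s).$$
Integrate over $[0,\sigma]$ with the upper sign and over $[\sigma,\infty)$ with the lower sign. On these ranges $\|V_s^\pm\|_*\le e^{-|s-\sigma|}\|P_1\|_*$, so both brackets are $O(e^{-\sigma/2}\|P_1\|_*)$ at $s=\sigma$. Subtracting them gives
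$$u(P_1;\sigma)\ll e^{-\sigma/2}\|P_1\|_* .$$

For $V=P_2$ or $P_3$, let $\mathsf C(s)=\cos(s\sqrt\square)$ and $\mathsf S(s)=\sin(s\sqrt\square)/\sqrt\square$. These have norms at most $1$ and $|s|$, and
$$\frac d{ds}\Big[u(\mathsf C(\sigma-s)V;s)+u'(\mathsf S(\sigma-s)V;s)\Big]=r(\mathsf S(\sigma-s)V;s).$$
We integrate over $[0,\sigma]$ and then extend the integral to infinity. This gives
\begin{align*}
u(V;\sigma)&=u(\mathsf C(\sigma)V;0)+u'(\mathsf S(\sigma)V;0)\\
&\quad+\int_0^\infty r(\mathsf S(\sigma-s)V;s)\,ds+O(e^{-\sigma/2}\|V\|_*).
\end{align*}
In particular $u(P_2;\sigma)\ll(1+\sigma)\|P_2\|_*\ll(J'+\log\nu)\|P_2\|_*$.

For $P_3$ we average first. The average of $e^{it\sigma}$ has modulus $|\sin t/t|^{J'}$. Put $\rho=\sup_{t\ge t_1}|\sin t/t|<1$. On the range $[t_1^2,\infty)$, the averages of $\mathsf C(\sigma)$ and $\mathsf S(\sigma-s)$ then have norm $O(\rho^{J'})$, uniformly in $s$. Since $e^{-\sigma/2}\ll\nu^{-3/2}$, the average of $u(P_3;\sigma)$ is $\ll(\rho^{J'}+\nu^{-3/2})\|P_3\|_*$.

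These three estimates and \eqref{eq:split} prove the lemma.
\end{proof}

Take $B_0=1/\log(1/\rho)$ and $J'=J-10$, so that $\rho^{J'}\ll\nu^{-1}$. We apply Lemma \ref{le:one} with $x=\nu^2e^{s_{11}+\dots+s_J}\ll\nu^{B+2}$ and integrate over $s_{11},\dots,s_J$. By Lemma \ref{le:damp} the total error is $O(\nu^\eps)$. This proves Theorem \ref{th:opt}.

\section{An application}

Consider the eta-quotient
$$\frac{(q;q)_\infty^3}{(q^2;q^2)_\infty^2}=\sum_{n\ge0}g_1(n)q^n .$$
For $n\ge2$, the coefficient $g_1(n)$ is the number of partitions of $n$ with even crank minus the number with odd crank. Choi, Kang and Lovejoy \cite{CKL} obtained an asymptotic formula for it with error $O(n^{1/4})$, and Chern's theorem gives the same error.

\begin{theorem}
Let $\nu=n-\frac1{24}$ and
$$B_j(n)=\sum_{\substack{0\le h<2j\\(h,2j)=1}}e^{\pi i(2s(h,j)-3s(h,2j))}\,e\Big(-\frac{nh}{2j}\Big).$$
Then
$$g_1(n)=\frac1{\sqrt\nu}\sum_{j\le\sqrt{\pi\nu/2}}\frac{B_j(n)}{\sqrt j}\cosh\Big(\frac\pi j\sqrt{\frac\nu6}\Big)+O(n^\eps).$$
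Moreover, $g_1(n)$ is the integer nearest to the main term for all but $O(\sqrt X)$ of the integers $n\le X$.
\end{theorem}

\begin{proof}
Here $\kappa=\frac12$ and $\Delta_2=-1$. For odd $k$ we have $\Delta_3(k)=-2$, so these $k$ contribute nothing. For $k=2j$ we have $\Delta_3(k)=\Delta_4(k)=1$. Thus only $\mu=\frac1{24}$ occurs, and $A_{2j}(\frac1{24},n)=B_j(n)$.

Since $I_{-1/2}(x)=\sqrt{2/(\pi x)}\cosh x$, the displayed main term is $M(n,N)$, and the first claim is Theorem \ref{th:main}(i). By part (iii), there are $O(\sqrt X)$ values of $n$ with $X\le\nu\le2X$ and $|E(n)|\ge\frac12$. Summing over dyadic ranges gives the second claim.
\end{proof}

\end{document}
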